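\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Transitive factorisations into cycles,\\ and a constant term equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goulden and Jackson determined the generating series for minimal transitive
factorisations into $k$-cycles of a permutation with one, two or three cycles.
Their proof symmetrises a partial differential equation tree by tree, and for
three cycles it rests on computer algebra. We give a short, self-contained proof
in which every step is done by hand.

The method is to sum all of the trees at once, by a quadratic equation. The
outcome is that two Laurent series have powers with equal constant terms, and
each of the three formulas follows from this by taking a few residues. The proof
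allows factors of mixed lengths, and so establishes a formula conjectured by
Berkolaiko and Irving. It also leads to a counterexample, with four cycles, to
the general conjecture of Goulden and Jackson.
\end{abstract}

\section{Introduction}
\subsection{Background}

The main purpose of this paper is to give a simple proof of the results of
Goulden and Jackson~\cite{GJ} on factorisations of a permutation into
$k$-cycles. A second purpose is to show that those results cannot be continued
in the form that was conjectured there.

The question comes from the classification of rational functions on the sphere.
The orders of the poles give the cycle lengths of a permutation, and the
monodromy around the finite branch points gives a factorisation of it.
Connectedness of the covering surface corresponds to transitivity, and genus zero
to minimality. Transposition factors were treated by Hurwitz~\cite{Hur} (see
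also~\cite{GJ97}). No geometry is needed below, and all series are formal.

\subsection{Minimal transitive ordered factorisations}

Permutations are multiplied from right to left, and $\kappa(\pi)$ is the number
of cycles of $\pi$. A {\em $k$-cycle} on $\{1,\ldots,n\}$ is a cyclically ordered
$k$-subset, acting as a permutation that fixes the other symbols. We allow
$k=1$, so a $1$-cycle is a choice of one symbol and acts as the identity.

A {\em factorisation} of $\pi$ is a sequence $(\sigma_1,\ldots,\sigma_j)$ of
cycles, with $j\ge0$ and $\sigma_1\cdots\sigma_j=\pi$. It is {\em transitive} if
its factors generate a transitive group. If the factors have lengths
$k_1,\ldots,k_j$, then its {\em excess} is
$$e=\sum_{i=1}^j(k_i-1)-\bigl(n+\kappa(\pi)-2\bigr).$$
We shall see in Section~2 that a transitive factorisation has $e\ge0$, and it is
called {\em minimal} when $e=0$.

Let $k\ge2$, and let $\pi$ have cycle lengths
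$\alpha=(\alpha_1,\ldots,\alpha_m)$. We write $c_k(\alpha)$ for the number of
minimal transitive factorisations of $\pi$ into $k$-cycles. Each of them has
$\mu_k(\alpha)=(n+m-2)/(k-1)$ factors.

\subsection{The results}

The symmetrised generating series of~\cite{GJ} is
$$P_k^{(m)}(x_1,\ldots,x_m)=\sum_{\alpha}\frac{c_k(\alpha)}{\mu_k(\alpha)!}\,
\frac{x_1^{\alpha_1}\cdots x_m^{\alpha_m}}{\alpha_1\cdots\alpha_m},$$
summed over all $m$-tuples of positive integers for which $\mu_k(\alpha)$ is an
integer. Let $w=w(x)$ be the power series solution of $w=xe^{w^{k-1}}$, and put
$w_i=w(x_i)$. Let $D_i=x_i\,\partial/\partial x_i$ and $D=D_1+\cdots+D_m$; on
series in the single variable $x$, $D$ means $x\,d/dx$. Define $S_k^{(m)}$ by
$$D^{3-m}P_k^{(m)}=S_k^{(m)}(w_1,\ldots,w_m)\prod_{i=1}^m D_iw_i.$$
Goulden and Jackson conjectured that $S_k^{(m)}$ is always a symmetric
polynomial, and proved this for $m\le3$ by means of the following three results.

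\begin{theorem}\label{T1}
$S_k^{(1)}=1$.
\end{theorem}

\begin{theorem}\label{T2}
$S_k^{(2)}=(k-1)\,(w_1^{k-1}-w_2^{k-1})^2/(w_1-w_2)^2$.
\end{theorem}

\begin{theorem}\label{T3}
$S_k^{(3)}=G^2/V^2$, where $V=(w_2-w_1)(w_3-w_1)(w_3-w_2)$ and
$$G=\sum w_i\bigl(1-(k-1)w_i^{k-1}\bigr)\bigl(w_l^{k-1}-w_j^{k-1}\bigr),$$
summed over $(i,j,l)=(1,2,3),(2,3,1),(3,1,2)$.
\end{theorem}

The factor $k-1$ in Theorem~\ref{T2} is missing from the statement in the arXiv
version of~\cite{GJ}. This is a misprint, since the expression for $P_k^{(2)}$ in
the proof given there agrees with~(\ref{P2}) below. For example, $c_3(2,2)=8$,
so the coefficient of $x_1^2x_2^2$ in $DP_3^{(2)}$ is $4$ and not $2$.

\subsection{Factors of mixed lengths, and earlier work}

The proof is easier when the lengths of the factors may vary. Let
$$\Phi=\sum p_{\alpha_1}\cdots p_{\alpha_m}\,\frac{q_{k_1}\cdots q_{k_j}}{n!\,j!},$$
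summed over all minimal transitive factorisations on $\{1,\ldots,n\}$, $n\ge1$,
where $\alpha$ lists the cycle lengths of the product. Since $e=0$, this is a
power series in $q_1,q_2,\ldots$ whose coefficients are polynomials in
$p_1,p_2,\ldots$. At $q=0$ it equals $p_1$. Let $P^{(m)}(x_1,\ldots,x_m)$ be the
coefficient of $\epsilon_1\cdots\epsilon_m$ in $\Phi$ after the substitution
\begin{equation}\label{sub}
p_j=\epsilon_1x_1^j+\cdots+\epsilon_mx_m^j\quad(j\ge1),\qquad
\epsilon_1^2=\cdots=\epsilon_m^2=0.
\end{equation}
Put $Q(t)=\sum_{k\ge1}q_kt^{k-1}$, and now let $w$ be the solution of
$w=xe^{Q(w)}$. The choice $Q(t)=t^{k-1}$ gives back the earlier $w$ and, by the
usual formula for the size of a conjugacy class, turns $P^{(m)}$ into
$P_k^{(m)}$. Write
$$Q_i=Q(w_i),\qquad T_i=1-w_iQ'(w_i),\qquad
K_{ij}=\frac{w_j(Q_i-Q_j)}{(w_i-w_j)^2},$$
so that $D_iw_i=w_i/T_i$. The three theorems are specialisations of one formula.

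\begin{theorem}\label{Tmix}
For $m=1,2,3$,
$$D^{3-m}P^{(m)}=\sum_{i=1}^m\frac{w_i}{T_i}\prod_{j\ne i}K_{ij}.$$
\end{theorem}

The case $m=1$ is equivalent to a result of Springer~\cite{Spr}, and the case
$m=2$ was proved by Irving~\cite{Irv} by pruning planar maps. The case $m=3$ was
conjectured by Berkolaiko and Irving~\cite[\S2.3]{BI}, who expected that it would
yield to a technical extension of Irving's method. We know of no earlier proof of
it, and of no proof of Theorem~\ref{T3} other than that of~\cite{GJ}, where Maple
is used both to simplify a differential equation and to verify its solution.

Our starting point, Lemma~\ref{Ltree}, is the tree equation
of~\cite[Theorem~2.3]{GJ} in a rooted form, and we give a short proof of it. The
ideas of symmetrising and of changing variables from $x_i$ to $w_i$ also come
from~\cite{GJ}. The new step is Theorem~\ref{Tct}, which removes the trees
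altogether, and with them the case analysis, the umbral calculus and the machine
computation. Its proof uses the classical device of splitting a Laurent series
into two factors and taking logarithms (see Gessel~\cite{Ges}). Its form was
suggested by Biane's work~\cite{Bia} relating characters on cycles to free
cumulants. No result from these papers is assumed.

The equation is obtained in Section~2 and graded in Section~3, and the theorems
are proved in Section~4. Section~5, which is not needed for their proofs, shows
that $S_3^{(4)}$ is not a polynomial.

\section{The constant term equation}

Put
$$y_i=i\,\frac{\partial\Phi}{\partial p_i},\qquad
a_k=k\,\frac{\partial\Phi}{\partial q_k}.$$
By a {\em tree} we mean a plane tree (so the edges at each vertex are cyclically
ordered) with vertices properly coloured black and white, and with a positive
integer weight on each edge. The weight of a vertex is the sum of the weights of
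its edges. The {\em value} of the tree is the product of $p_i$ for each black
vertex of weight $i$ and $y_i$ for each white vertex of weight $i$.

\begin{lemma}\label{Ltree}
$a_k$ is the sum of the values of the edge-rooted trees with $k$ edges.
\end{lemma}

\begin{proof}
Take a transitive factorisation of $\pi$ whose first factor $\sigma$ is a
$k$-cycle on the set $U$, and write $\pi=\sigma\rho$. Cut the cycles of $\rho$
just before each element of $U$. This produces $k$ {\em arcs}, one starting at
each element of $U$. Inside an arc $\pi$ agrees with $\rho$, and if $\rho$ sends
the end of an arc to $u$ then $\pi$ sends it to $\sigma(u)$. So the same arcs
make up the cycles of $\pi$ that meet $U$, and the other cycles of $\pi$ and
$\rho$ coincide.

Form a graph $\Gamma$ whose $h$ white vertices are the cycles of $\rho$ that meet
$U$, and whose $b$ black vertices are the cycles of $\pi$ that meet $U$. Each arc
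is an edge joining the two cycles that contain it, weighted by its number of
symbols. The cyclic orders of the arcs at the white and at the black vertices
give permutations $\rho_U$ and $\pi_U$ of $U$, with $\pi_U\rho_U^{-1}=\sigma$.
Hence $\Gamma$ is connected, and $b+h\le k+1$.

The factors after $\sigma$ split into transitive factorisations, with excesses
$e_1,\ldots,e_r$, on the orbits of the group that they generate. Every orbit
meets $U$, so $r\le h$. Since $\kappa(\pi)-\kappa(\rho)=b-h$, the definition of
excess gives
$$e=(k+1-b-h)+2(h-r)+e_1+\cdots+e_r.$$
The empty factorisation on one symbol has excess $0$, so $e\ge0$ by induction.
Moreover, $e=0$ exactly when $\Gamma$ is a tree, each orbit contains just one
white vertex, and the factorisation on each orbit is minimal.

Replacing adjacent factors $(\tau,\tau')$ by $(\tau\tau'\tau^{-1},\tau)$ is a
bijection that interchanges their lengths. So $a_k$ counts the minimal transitive
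factorisations whose first factor is a $k$-cycle with a marked symbol, with that
factor left out of the weight (and $(j-1)!$ in place of $j!$). The mark roots
$\Gamma$ at an edge.

Conversely, fix an edge-rooted tree with $k$ edges. It has no nontrivial
automorphisms, so we may fix a first edge at each white vertex. At a white vertex
of weight $i$, place a minimal transitive factorisation with a marked symbol on a
cycle of length $i$ of its product. Starting from the mark, cut this cycle into
arcs as the edge weights prescribe. Take these factorisations on disjoint sets of
symbols and shuffle their factors. This determines $\rho$, $U$ and $\rho_U$, and
the black vertices determine $\pi_U$. A tree has one face, whatever its cyclic
orders may be, so $\sigma=\pi_U\rho_U^{-1}$ is a $k$-cycle. Thus each
factorisation counted by $a_k$ is obtained exactly once. In the product formula
for exponential generating series, a white vertex of weight $i$ contributes
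$y_i$, since its marked cycle is destroyed, and a black vertex of weight $i$
contributes $p_i$.
\end{proof}

We now collect the $p_i$, $y_i$ and $a_k$ into two Laurent series,
$$\varphi(x)=\sum_{i\ge1}\bigl(y_ix^i+p_ix^{-i}\bigr),\qquad
\theta(z)=z+\sum_{k\ge1}a_kz^{-k}.$$
The coefficient in $\varphi$ of each monomial in the $p$'s and $q$'s is a Laurent
polynomial in $x$, so its powers are well defined.

\begin{theorem}\label{Tct}
For every polynomial $f$,
$$[x^0]\,f(\varphi(x))=[z^0]\,f(\theta(z)).$$
\end{theorem}

\begin{proof}
A {\em planted} tree is a tree, possibly a single vertex, with an extra half-edge
called the {\em stem} inserted in the cyclic order at one vertex. The stem has a
positive weight, which counts towards the weight of that vertex. Let $W$ and $B$
be the sums of the values of the trees planted at a white and at a black vertex,
respectively. In both, $z^{-1}$ marks vertices. A stem of weight $i$ is marked by
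$x^i$ in $W$ and by $x^{-i}$ in $B$.

Consider a pair counted by $WB$, with white stem of weight $i$ and black stem of
weight $j$. If $i=j$, fuse the stems into a root edge. If $i>j$, attach the black
stem to the white vertex immediately after the white stem, and lower the weight
of the white stem to $i-j$. If $i<j$, do the same with the colours exchanged. No
vertex changes its weight, and we obtain once each edge-rooted tree and each
planted tree with more than one vertex. By Lemma~\ref{Ltree},
$$WB=\frac{\theta-z}{z}+\Bigl(W+B-\frac{\varphi}{z}\Bigr),
\qquad\mbox{that is,}\qquad (1-W)(1-B)=\frac{\theta-\varphi}{z}.$$
Take logarithms, as power series in $z^{-1}$. Only positive powers of $x$ occur
in $\log(1-W)$, and only negative ones in $\log(1-B)$, so
$[x^0]\log\bigl((\theta-\varphi)/z\bigr)=0$. Differentiating with respect to $z$
gives
$$\sum_{j\ge0}\theta'\theta^{-j-1}\,[x^0]\varphi^j=\frac1z.$$
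Multiply by $\theta^d$, where $d\ge0$, and take the coefficient of $z^{-1}$. The
terms with $j\ne d$ are derivatives, and $[z^{-1}]\,\theta'/\theta=1$, so
$[x^0]\varphi^d=[z^0]\theta^d$.
\end{proof}

\section{Grading the equation by the number of cycles}

Make the substitution~(\ref{sub}). From here on, series are power series in the
$q$'s with coefficients that are rational in the $x_i$. We add
$\epsilon_1+\cdots+\epsilon_m$ to both $\varphi$ and $\theta$, which merely
translates $f$ in Theorem~\ref{Tct}. For $I\subseteq\{1,\ldots,m\}$, let
$\varphi_I$ and $\theta_I$ be the coefficients of $\prod_{i\in I}\epsilon_i$ in
the resulting series. We omit the superscript of $P$ when its arguments are
shown. Then $\varphi_\emptyset=v$, where $v(x)=DP(x)$, and $\theta_\emptyset=z$.
For single indices $i$, and for $|I|\ge2$,
\begin{align*}
\varphi_i&=\frac{x}{x-x_i}+x\frac{\partial}{\partial x}P(x,x_i),&
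\theta_i&=1+\sum_{k\ge1}kz^{-k}\frac{\partial P(x_i)}{\partial q_k},\\
\varphi_I&=x\frac{\partial}{\partial x}P(x,x_I),&
\theta_I&=\sum_{k\ge1}kz^{-k}\frac{\partial P(x_I)}{\partial q_k},
\end{align*}
where $x/(x-x_i)$ is expanded in powers of $x^{-1}$.

Fix any $k\ge1$, and put $\delta=\partial/\partial q_k$ and
$\eta(t)=\delta Q(t)=t^{k-1}$. In Theorem~\ref{Tct} take $f'(t)=t^k/k$, so that
$f''=\eta$ and $[z^0]f'(z)\theta_I=\delta P(x_I)$ for $I\neq\emptyset$. By
Taylor's theorem, the coefficient of $\epsilon_1\cdots\epsilon_m$ gives
\begin{equation}\label{graded}
\sum[x^0]\,f^{(s)}(v)\,\varphi_{I_1}\cdots\varphi_{I_s}
=\sum[z^0]\,f^{(s)}(z)\,\theta_{I_1}\cdots\theta_{I_s},
\end{equation}
where both sums are over the set partitions $\{I_1,\ldots,I_s\}$ of
$\{1,\ldots,m\}$. When $m\ge2$ the term with $s=1$ on the left is zero, since it
contains only positive powers of $x$. The other terms are evaluated by the
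following rule.

\begin{proposition}\label{Pres}
If $g(x)$ is a power series in the $q$'s with coefficients polynomial in $x$, and
$s\ge1$, then
$$[x^0]\,g\,\varphi_1\cdots\varphi_s=\sum_{i=1}^s g(x_i)\prod_{j\ne i}\varphi_j(x_i).$$
The same holds with $z$, $w_i$ and $z/(z-w_i)$ in place of $x$, $x_i$ and
$\varphi_i$.
\end{proposition}

\begin{proof}
Each coefficient of $g\varphi_1\cdots\varphi_s/x$ is a rational function of $x$
whose only finite poles are simple ones at $x_1,\ldots,x_s$. The coefficient of
$x^{-1}$ in its expansion at infinity is the sum of the residues at these poles.
The argument for $z$ is identical.
\end{proof}

It remains to prepare for integration. Write $\eta_i=\eta(w_i)$ and
$\eta_i'=\eta'(w_i)$. Differentiating $w=xe^{Q(w)}$ gives
$\delta w=\eta(w)Dw$. So the derivation $\nabla=\delta-\sum_i\eta_iD_i$ satisfies
\begin{equation}\label{nabla}
\nabla w_i=0,\qquad \nabla x_i=-\eta_ix_i,\qquad \nabla Q_i=\eta_i,\qquad
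\nabla T_i=-w_i\eta_i'.
\end{equation}
By induction on the degree in the $q$'s, a series is determined by its value at
$q=0$ and its images under $\nabla$ for all $k$. Finally, we shall twice use the
derivative
\begin{equation}\label{der}
\frac{\partial}{\partial w_i}\,\frac{w_ig(w_i)-w_jg(w_j)}{w_i-w_j}
=\frac{w_i\,g'(w_i)}{w_i-w_j}-\frac{w_j\bigl(g(w_i)-g(w_j)\bigr)}{(w_i-w_j)^2}.
\end{equation}

\section{Proofs of the theorems}

In each subsection we prove one case of Theorem~\ref{Tmix}, and then specialise.

\subsection{Proof of Theorem~\ref{T1}}

For $m=1$, equation~(\ref{graded}) reads $v(x_1)^k/k=\delta P(x_1)$. Applying $D$
gives $\delta v=\eta(v)Dv$ for every $k$. The series $w$ satisfies the same
equations, and $v=w=x$ at $q=0$. By induction on the degree in the $q$'s, $v=w$.
Hence $D^2P^{(1)}=Dw_1=w_1/T_1$, which is the case $m=1$ of Theorem~\ref{Tmix}
and gives $S_k^{(1)}=1$. \qed

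\medskip
We have also found that $k\,\delta P(x_i)=w_i^k$, so
$$\theta_i=\frac{z}{z-w_i},$$
and Proposition~\ref{Pres} applies to both sides of~(\ref{graded}).

\subsection{Proof of Theorem~\ref{T2}}

For $m=2$, equation~(\ref{graded}) reads
$$\eta_1\varphi_2(x_1)+\eta_2\varphi_1(x_2)
=\delta P^{(2)}+\eta_1\theta_2(w_1)+\eta_2\theta_1(w_2).$$
That is,
\begin{equation}\label{dP2}
\delta P^{(2)}=\eta_1A_{12}+\eta_2A_{21},
\end{equation}
where
\begin{equation}\label{Adef}
A_{ij}=\varphi_j(x_i)-\theta_j(w_i)
=D_iP(x_i,x_j)+\frac{x_i}{x_i-x_j}-\frac{w_i}{w_i-w_j}.
\end{equation}
Moving the derivatives to the left, we have
$$\nabla P^{(2)}=\frac{\eta_1x_1-\eta_2x_2}{x_1-x_2}-\frac{\eta_1w_1-\eta_2w_2}{w_1-w_2}.$$
By~(\ref{nabla}) this integrates at once to
\begin{equation}\label{P2}
P^{(2)}=\log\frac{w_1-w_2}{x_1-x_2}-\frac{w_1Q_1-w_2Q_2}{w_1-w_2},
\end{equation}
both sides being zero at $q=0$. Substitute this into~(\ref{Adef}), and
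use~(\ref{der}) with $g=Q$, to obtain
\begin{equation}\label{A}
A_{ij}=\frac{w_i}{T_i}\left(\frac{1-w_iQ'(w_i)}{w_i-w_j}+K_{ij}\right)-\frac{w_i}{w_i-w_j}
=\frac{w_i}{T_i}\,K_{ij}.
\end{equation}
Also $DP^{(2)}=A_{12}+A_{21}$ by~(\ref{Adef}), and this is the case $m=2$ of
Theorem~\ref{Tmix}. It may be written as
$$DP^{(2)}=\frac{(Q_1-Q_2)(T_2-T_1)}{(w_1-w_2)^2}\,\frac{w_1w_2}{T_1T_2}.$$
When $Q(t)=t^{k-1}$ we have $T_i=1-(k-1)Q_i$, and Theorem~\ref{T2} follows. \qed

\subsection{Proof of Theorem~\ref{T3}}

Let $m=3$. Sums are over $i=1,2,3$, with $j$ and $l$ denoting the other two
indices. By Proposition~\ref{Pres} and~(\ref{Adef}), the left hand side
of~(\ref{graded}) is
$$\sum_i\eta_iD_iP^{(3)}
+\sum_i\eta_i'\bigl(\theta_j(w_i)+A_{ij}\bigr)\bigl(\theta_l(w_i)+A_{il}\bigr).$$
For the right hand side, (\ref{dP2}) gives
$$\theta_{\{i,j\}}=A_{ij}\,\frac{z}{(z-w_i)^2}+A_{ji}\,\frac{z}{(z-w_j)^2}.$$
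Since $z/(z-w_i)^2=\partial\theta_i/\partial w_i$, Proposition~\ref{Pres}
and~(\ref{der}) with $g=\eta$ give
$$[z^0]\,\eta(z)\,\frac{z}{(z-w_i)^2}\,\theta_l
=\frac{\partial}{\partial w_i}\,\frac{w_i\eta_i-w_l\eta_l}{w_i-w_l}
=\eta_i'\,\theta_l(w_i)-\nabla K_{il}.$$
So the right hand side of~(\ref{graded}) is
$$\delta P^{(3)}
+\sum_i\Bigl(A_{ij}\bigl(\eta_i'\theta_l(w_i)-\nabla K_{il}\bigr)
+A_{il}\bigl(\eta_i'\theta_j(w_i)-\nabla K_{ij}\bigr)
+\eta_i'\,\theta_j(w_i)\theta_l(w_i)\Bigr).$$
All terms containing a $\theta$ cancel between the two sides, leaving
$$\nabla P^{(3)}=\sum_i\bigl(\eta_i'A_{ij}A_{il}+A_{ij}\nabla K_{il}+A_{il}\nabla K_{ij}\bigr)
=\nabla\sum_i\frac{w_i}{T_i}\,K_{ij}K_{il}.$$
The last equality is the product rule, together with~(\ref{A}) and
$\nabla(w_i/T_i)=\eta_i'\,(w_i/T_i)^2$. Both $P^{(3)}$ and the last sum are zero
at $q=0$, so they are equal. This completes the proof of Theorem~\ref{Tmix}.

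Now let $Q(t)=t^{k-1}$, and put $g_i=T_i(Q_l-Q_j)$ with $(i,j,l)$ in cyclic
order. Then $G=\sum_i g_iw_i$, and $\sum_i g_i=0$ because $T_i=1-(k-1)Q_i$.
Therefore
\begin{align*}
V^2S_k^{(3)}&=\sum_iT_jT_l(Q_i-Q_j)(Q_i-Q_l)(w_j-w_l)^2
=-\sum_{j<l}g_jg_l(w_j-w_l)^2\\
&=\Bigl(\sum_i g_iw_i\Bigr)^2-\Bigl(\sum_i g_i\Bigr)\Bigl(\sum_i g_iw_i^2\Bigr)=G^2.
\end{align*}
Since $G$ is alternating, $G^2/V^2$ is a symmetric polynomial. \qed

\section{Comments on the conjecture for four cycles}

The same equation shows that the conjecture of~\cite{GJ} fails in the first case
beyond those above and that of Hurwitz. In this section $Q(t)=t^2$, so
$w=xe^{w^2}$, and we write $T=1-2w^2$ and $\xi=Dw=w/T$.

\begin{proposition}
Let $Y(x)=[x_2x_3x_4]\,P_3^{(4)}(x,x_2,x_3,x_4)$. Then $Y=(D^2+6D-3)w$, and
$S_3^{(4)}$ is not a polynomial.
\end{proposition}

\begin{proof}
Theorem~\ref{Tct}, for the original $\varphi$ and $\theta$, gives
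$[x^0]\varphi^4=4a_3+6a_1^2$. Hence
\begin{equation}\label{three}
\frac{\partial\Phi}{\partial q_3}=\frac1{12}\,[x^0]\varphi^4-\frac12\,a_1^2,
\end{equation}
where $a_1=\sum_i p_iy_i$ is $\Phi$ with each term multiplied by $n$. Put
$p_1=\epsilon x_1+t$ and $p_j=\epsilon x_1^j$ for $j\ge2$, with $\epsilon^2=0$.
We take the coefficient of $\epsilon t^3/3!$ in~(\ref{three}). On the left this
is $\frac12(D+5)Y(x_1)$, since $\mu_3(a,1,1,1)=(a+5)/2$.

On the right we need two earlier results. Theorem~\ref{T3} gives
$[x_2x_3]P(x,x_2,x_3)=\xi$, and~(\ref{Adef}) and~(\ref{A}) give
$$\varphi_i=\frac{w+\xi w_i(w+w_i)}{w-w_i}.$$
It follows that
$$\varphi=w+\beta t+D\xi\,\frac{t^2}{2!}+DY\,\frac{t^3}{3!}+\cdots
+\epsilon\sum_{j\ge0}\gamma_j\frac{t^j}{j!},$$
where $\beta=[x_2]\varphi_2=w^{-1}+\xi$, $\gamma_0=\varphi_1-1$,
$\gamma_1=\xi(x_1)x+O(x^2)$, and $\gamma_j=O(x)$ for $j\ge2$. At $\epsilon=0$,
the coefficients of $1$, $t$, $t^2/2!$ and $t^3/3!$ in $\varphi^3/3$ are $O(x)$,
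$O(x)$, $2x^{-1}+O(x)$ and
$$g=w^2DY+6w\beta D\xi+2\beta^3=2w^{-3}+6w^{-1}+O(w).$$
As $g$ is odd in $x$, the first term on the right of~(\ref{three}) contributes
$[x^0]g\varphi_1+6\xi(x_1)$. Here $[x^0]g\varphi_1$ is $g(x_1)$ plus the residue
of $g\varphi_1\,dx/x$ at $0$. Since
$$\varphi_1\frac{dx}{x}=\Bigl(\frac1{w-w_1}-2w-w_1\Bigr)dw,$$
that residue is $-2w_1^{-3}-6w_1^{-1}-6w_1$.

Next, $a_1=t+3t^3/3!+\cdots$ at $\epsilon=0$, while the coefficients of
$\epsilon$ and $\epsilon t^2/2!$ in $a_1$ are $w_1$ and $(D+2)\xi(x_1)$. So
$a_1^2/2$ contributes $3w_1+3(D+2)\xi(x_1)$. Renaming $x_1$ as $x$, we have
$$\tfrac12(D+5)Y=g-2w^{-3}-6w^{-1}-9w-3D\xi.$$
With $TD=w\,d/dw$, $D\xi=w(2-T)/T^3$ and $2w^2=1-T$, this becomes
$$\frac12\Bigl(w\frac{d}{dw}+5\Bigr)Y=w\bigl(6T^{-4}-2T^{-3}+5T^{-2}+12T^{-1}-9\bigr).$$
The operator on the left is injective on power series, and sends $wT^{-j}$ to
$w\bigl(jT^{-j-1}+(3-j)T^{-j}\bigr)$. Therefore
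$$Y=w\bigl(2T^{-3}-T^{-2}+6T^{-1}-3\bigr)=(D^2+6D-3)w.$$

Suppose that $S_3^{(4)}$ is a polynomial. Then
$Y=(D+3)\bigl(S_3^{(4)}(w,0,0,0)\,\xi\bigr)$. Since $Y=(D+3)^2w-12w$, we have
$(D+3)R=12w$ for some $R$ such that $TR$ is a polynomial in $w$. A pole of $R$
would give $DR$ a triple pole, which $3R$ cannot cancel. So $R$ is a polynomial,
and $w\,dR/dw+3TR=12wT$. Comparing degrees shows that $R$ is linear. Its leading
coefficient is $4$ by the terms in $w^3$, and $3$ by the terms in $w$, which is a
contradiction.
\end{proof}

As a check, $Y=4x+\cdots$ gives $c_3(1,1,1,1)=24$. This agrees with a direct
count, in which the first factor is any of the eight $3$-cycles on four symbols
and the second is any of its three other conjugates in the alternating group.

\end{document}
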